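\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bX}{\mathbb{X}}
\newcommand{\bY}{\mathbb{Y}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Exc}{\mathrm{Exc}}
\newcommand{\Ver}{\mathrm{Ver}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\Lie}{Lie}
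\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A short proof of the ramified Kudla--Rapoport formula]{A short proof of the Kudla--Rapoport formula at a ramified prime for $U(1,1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the local arithmetic Siegel--Weil formula for the Kr\"amer model of $U(1,1)$ at an odd ramified prime, due to He, Shi and Yang in the isotropic case and to Shi in the anisotropic case. We also recover their decomposition of special divisors and their explicit intersection numbers. The main point is to follow the equation of a special divisor when the special homomorphism is multiplied by a uniformizer. The proof does not use the Drinfeld half plane, quasi-canonical liftings, or previously known formulas for local densities.
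\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Kudla's arithmetic Siegel--Weil formula \cite{Kud} compares derivatives of Eisenstein series with intersection numbers of special cycles. At a finite prime it becomes an identity between a derivative of a local density and an intersection number on a Rapoport--Zink space. For unitary groups at good inert primes, this identity was conjectured by Kudla and Rapoport \cite{KR1} and proved by Li and Zhang \cite{LZ}. For the Kr\"amer model of $U(1,1)$ at a ramified prime there are two cases. Shi \cite{Shi} settled one. He, Shi and Yang \cite{HSY} settled the other, where a correction term appears, as it did for Shimura curves in \cite{KR0}. A conjecture in all ranks was then formulated in \cite{HSY3} and proved by He, Li, Shi and Yang \cite{HLSY}. This paper gives a direct proof of both cases of $U(1,1)$. We first fix the notation and state the results.

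Let $F_0$ be a finite extension of $\mathbb Q_p$, $p>2$, with residue field $\mathbb F_q$, and put $k=\bar{\mathbb F}_q$. Let $F=F_0(\pi)$, where $\pi_0=\pi^2$ is a uniformizer of $F_0$. We normalize $\ord\pi=1$, and write $\breve F_0,\breve F$ for the completed maximal unramified extensions. Let $\bY$ and $\bX$ be supersingular strict formal $\Oo_{F_0}$-modules over $k$, of dimensions $1$ and $2$ and relative heights $2$ and $4$. Each carries an $\Oo_F$-action and a principal polarization whose Rosati involution is the conjugation on $\Oo_F$. Then
\[
\bV=\Hom_{\Oo_F}(\bY,\bX)\otimes\mathbb Q,\qquad h(x,y)=\lambda_\bY^{-1}\circ y^\vee\circ\lambda_\bX\circ x\in F,
\]
is a Hermitian plane. Put $\epsilon=1$ if $\bV$ is isotropic and $\epsilon=-1$ otherwise.

Let $\cN_{(1,1)}$ be the Rapoport--Zink space over $\Spf\Oo_{\breve F}$ with framing object $\bX$. It classifies $(X,\iota,\lambda,\rho)$, where $X$ is a strict formal $\Oo_{F_0}$-module with an action $\iota$ and a polarization $\lambda$ as above, $\Pi=\iota(\pi)$ has trace $0$ and determinant $-\pi_0$ on $\Lie X$, and $\rho$ is an $\Oo_F$-linear quasi-isogeny of height $0$ to $\bX$ modulo $\pi$, respecting polarizations up to $\Oo_{F_0}^\times$. The Kr\"amer model $\cN$ classifies in addition a rank one direct summand $\cF\subset\Lie X$ such that $\Pi$ is $\pi$ on $\cF$ and $-\pi$ on $\Lie X/\cF$.

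Let $\cY$ be the canonical lifting of $\bY$, with $\Pi=\pi$ on $\Lie\cY$. For $0\ne x\in\bV$, let $\cZ(x)\subset\cN$ be the locus where $\rho^{-1}\circ x$ lifts to a homomorphism $\cY\to X$. For a lattice $M=\langle x_1,x_2\rangle\subset\bV$ of rank $2$, set
\[
\Int(M)=\cZ(x_1)\cdot\cZ(x_2)=\chi\big(\cN,\Oo_{\cZ(x_1)}\otimes^{\mathbb L}\Oo_{\cZ(x_2)}\big).
\]
By Howard \cite[Proposition 4.3, Corollary D]{Ho}, $\cZ(x)$ is a Cartier divisor and $\Int(M)$ is independent of the basis. We write $\approx$ for $\mathrm{GL}_2(\Oo_F)$-equivalence of Hermitian matrices. By \cite{J}, the following theorem covers every Gram matrix.

\begin{theorem}[\cite{HSY}, \cite{Shi}]\label{main1}
Let $T$ be a Gram matrix of $M$. If $T$ is not integral, then $\Int(M)=0$.
\begin{enumerate}
\item If $T\approx\mathrm{diag}(u_1(-\pi_0)^a,u_2(-\pi_0)^b)$ with $u_i\in\Oo_{F_0}^\times$ and $0\le a\le b$, then
\[
\Int(M)=\begin{cases}
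a+b-\frac{2q(q^a-1)}{q-1}&\text{if }\epsilon=1,\\[2pt]
2\sum_{i=0}^a q^i(a+b+1-2i)-a-b-2&\text{if }\epsilon=-1.
\end{cases}
\]
\item If $T\approx\left(\begin{smallmatrix}0&\pi^n\\(-\pi)^n&0\end{smallmatrix}\right)$ with $n>0$ odd, so that $\epsilon=1$, then
\[
\Int(M)=n+1-\frac{(q+1)(q^{(n+1)/2}-1)}{q-1}.
\]
\end{enumerate}
\end{theorem}

A lattice $\Lambda\subset\bV$ with dual $\Lambda^\sharp$ is a \emph{vertex lattice} of type $0$ if $\Lambda^\sharp=\Lambda$, and of type $2$ if $\Lambda^\sharp=\pi\Lambda$. We reserve the symbols $\Lambda_0,\Lambda_2$ for these. They index projective lines $\Exc_{\Lambda_0}$ and $\bP_{\Lambda_2}$ in $\cN$, which we call the \emph{curves} of these lattices. Put $n(x,\Lambda)=\max\{n:x\in\pi^n\Lambda\}$.

\begin{theorem}[\cite{HSY}]\label{main2}
Let $\bV$ be isotropic and $0\neq x\in\bV$. The curve of a vertex lattice $\Lambda$ meets $\cZ(x)$ if and only if $x\in\Lambda$, and
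\[
\cZ(x)=\sum_{\Lambda_2\ni x}n(x,\Lambda_2)\,\bP_{\Lambda_2}+\sum_{\Lambda_0\ni x}(n(x,\Lambda_0)+1)\,\Exc_{\Lambda_0}+\cZ^h(x).
\]
Here $\cZ^h(x)\cong\Spf\Oo_{\breve F}$ if $0\ne h(x,x)\in\Oo_{F_0}$, and $\cZ^h(x)$ is empty otherwise. In particular $\cZ(x)=0$ if $h(x,x)\notin\Oo_{F_0}$.
\end{theorem}

We turn to local densities. Let $\Herm_2(\Oo_F)^\vee$ be the group of Hermitian matrices with entries in $\pi^{-1}\Oo_F$. For a Hermitian lattice $K$ with values in $\pi^{-1}\Oo_F$, put
\[
\alpha(K,T)=\lim_{n\to\infty}q^{4n}\vol\{\phi\in K^2:\ T(\phi)-T\in\pi_0^n\Herm_2(\Oo_F)^\vee\},
\]
where $T(\phi)$ is the Gram matrix of the pair $\phi$ and $\vol(K^2)=1$. Let $\cH$ be the lattice with Gram matrix $\pi^{-1}\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Let $L$ be the unimodular lattice of rank $2$ with $L\otimes F\not\cong\bV$, and let $S$ be its Gram matrix. The polynomial $\alpha(L,T,X)$ is defined by $\alpha(L,T,q^{-2r})=\alpha(L\oplus\cH^r,T)$, and $\alpha'(L,T)=-\frac{\partial}{\partial X}\alpha(L,T,X)|_{X=1}$. The Kudla--Rapoport formula is the following.

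\begin{theorem}[\cite{HSY}, \cite{Shi}]\label{main3}
For every lattice $M\subset\bV$ of rank $2$ with Gram matrix $T$, one has $\alpha(L,T)=0$ and
\[
\Int(M)=2\,\frac{\alpha'(L,T)}{\alpha(L,S)}-\frac{2q^2}{q^2-1}\,\frac{\alpha(\cH,T)}{\alpha(L,S)}.
\]
\end{theorem}

We show that both sides are equal to
\begin{equation}\label{eq:Sigma}
\Sigma(M)=\sum_{\substack{M'\supset M\\ M'\text{ integral}}}m(M'),\qquad
m(M')=\begin{cases}0&\text{if $h$ has rank $2$ on }M'/\pi M',\\ 1&\text{if it has rank }1,\\ 1-\epsilon q&\text{if it has rank }0.\end{cases}
\end{equation}

The proof in \cite{HSY} identifies $\cN_{(1,1)}$ with a base change of the Drinfeld half plane, finds the horizontal components through Tate modules and \cite{KR0}, and sums over intersections of balls and cones in the Bruhat--Tits tree. The proof in \cite{Shi} uses another exceptional isomorphism and Gross's quasi-canonical liftings \cite{G}. Both end by comparing with the density polynomials computed in \cite{Shi}. The Fourier-analytic induction of \cite{HLSY} relies on these two papers for its horizontal part.

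Our geometric argument rests on one observation: if $f$ is a local equation of $\cZ(x)$, then $\cZ(\pi x)$ has an equation $f\cdot(\pi+gf^2)$. When $\bV$ is isotropic, the second factor is $\pi$ times a unit, and Theorem \ref{main2} follows. An isotropic basis vector of $M$ then makes the sum for $\Int(M)$ telescope. When $\bV$ is anisotropic, the second factor has the form $\pi-ut^{q^i}$ at each node of the special fiber. The exponent comes from Frobenius, and an automorphism of order $q+1$ separates the units $u$. The intersection numbers can be read off from these equations.

Several ideas are borrowed. The difference divisors $\cZ(\pi x)-\cZ(x)$ are due to Terstiege \cite{Ter}, and Zhu \cite{Zhu} studied them by deformation theory at good primes. Our use of the obstruction to lifting follows Howard \cite{Ho}. Proposition \ref{prop:frob} is in the spirit of the computations in characteristic $p$ of \cite{Kea} and \cite{KR1}. The reduction to primitive densities is classical (see \cite{Kit}, \cite{CY}). Sorting primitive embeddings by their projection to $\cH^r$ comes from \cite{HSY3} and \cite{HLSY}, and the weights in \eqref{eq:Sigma} are the rank two case of those in \cite{HLSY}. Apart from Howard's two results above, the only results about $\cN$ that we quote are those in Section \ref{sec:prelim}.

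Section \ref{sec:fiber} describes how special divisors meet the special fiber. Section \ref{sec:dec} decomposes them and proves Theorem \ref{main2}. Section \ref{sec:int} proves Theorem \ref{main1} and the equality $\Int=\Sigma$. Section \ref{sec:den} computes the densities and proves Theorem \ref{main3}.

\section{Preliminaries}\label{sec:prelim}

Some of the references for the foundations are written for $F_0=\mathbb Q_p$. As in \cite{HSY}, \cite{Shi} and \cite{HLSY}, we use them for general $F_0$ through the relative Dieudonn\'e theory of \cite{ACZ}.

\subsection{The reduced locus}
Dieudonn\'e modules are relative and covariant, with operators $\mathbf F\mathbf V=\pi_0$. Put $\tau=\Pi\mathbf V^{-1}$, so that $\mathbf F=\Pi\tau$. The module of $\bY$ has a $\tau$-fixed generator $e$ over $\Oo_{\breve F}$. The map $x\mapsto x(e)$ identifies $\bV\otimes_F\breve F$ with the rational module of $\bX$. It turns the Frobenius of $\breve F/F$ into $\tau$, and it matches the Hermitian forms up to a unit. Thus $U(\bV)$ acts on $\bX$ by quasi-isogenies, and on $\cN$ by $\rho\mapsto\gamma\rho$, with $\gamma\cZ(x)=\cZ(\gamma x)$.

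A $k$-point $z$ gives a self-dual lattice $\bM_z\subset\bV\otimes_F\breve F$, with $\Lie X_z=\bM_z/\mathbf V\bM_z$. One has $z\in\cZ(x)$ exactly when $x\in\bM_z$. We say that $x$ is \emph{primitive at $z$} if $x\in\bM_z\setminus\pi\bM_z$. The point $z$ is \emph{superspecial} if $\Pi=0$ on $\Lie X_z$, that is, if $\tau\bM_z=\bM_z$. Write $\breve\Lambda=\Lambda\otimes_{\Oo_F}\Oo_{\breve F}$ and $\bar\Lambda=\Lambda\otimes_{\Oo_F}k$.

\begin{proposition}[{\cite[Theorem 1.1]{RTW}, \cite[\S3]{KR3}}]\label{prop:BT}
The superspecial points of $\cN_{(1,1)}$ correspond to the lattices $\breve\Lambda_0$. For each $\Lambda_2$, the lattices strictly between $\pi\breve\Lambda_2$ and $\breve\Lambda_2$ are the $k$-points of a projective line in $\cN_{(1,1)}$. Every point that is not superspecial lies on exactly one such line. If $\bV$ is anisotropic, the only vertex lattice is $\Lambda_0=\{x:h(x,x)\in\Oo_{F_0}\}$.
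\end{proposition}

Let $\Exc_{\Lambda_0}\subset\cN$ be the fiber over the point $\breve\Lambda_0$. It is the space of lines $\cF\subset\bar\Lambda_0$. Let $\bP_{\Lambda_2}\subset\cN$ be the strict transform of the line of $\Lambda_2$. For $z$ on the curve of a vertex lattice $\Lambda$ we have $\Lambda^\sharp\subset\bM_z\subset\breve\Lambda$. Hence
\begin{equation}\label{eq:support}
\begin{gathered}
\text{$\cZ(x)$ contains the curve of $\Lambda$ if $x\in\Lambda^\sharp$,}\\
\text{and is disjoint from it if $x\notin\Lambda$.}
\end{gathered}
\end{equation}
The type $0$ lattices inside $\Lambda_2$ correspond to the $q+1$ lines of $\Lambda_2/\pi\Lambda_2$. The type $2$ lattices containing $\Lambda_0$ correspond to the isotropic lines of $\Lambda_0/\pi\Lambda_0$, by $\Lambda_2\mapsto\pi\Lambda_2/\pi\Lambda_0$.

\subsection{Local charts}
Away from the superspecial points, $\cN=\cN_{(1,1)}$ is formally smooth of relative dimension $1$. At the point $\breve\Lambda_0$, the local model (\cite[Chapter 3]{RZ}, \cite[\S4]{P}, \cite{Kr}) is the space of self-adjoint operators $\Pi$, of trace $0$ and determinant $-\pi_0$, on a split quadratic plane. Thus the completed local ring of $\cN_{(1,1)}$ is $\Oo_{\breve F}[[T_0,T_1]]/(T_0T_1-\pi_0)$, and $\Lie X$ has a basis $w_0,w_1$, lifting isotropic vectors of $\bar\Lambda_0$, with $\Pi w_0=T_0w_1$ and $\Pi w_1=T_1w_0$.

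The line $\cF=\langle w_0+sw_1\rangle$ satisfies Kr\"amer's condition exactly when $sT_1=\pi$ and $T_0=\pi s$. Putting $t=T_1$, we get a chart of $\cN$ along $\Exc=\Exc_{\Lambda_0}$ with coordinates $s,t$ and the single relation $st=\pi$. On this chart $\Exc=\{t=0\}$ and
\begin{equation}\label{eq:Pi}
(\Pi-\pi)(a_0w_0+a_1w_1)=t\,(a_1-sa_0)\,(w_0-sw_1).
\end{equation}
The other chart is obtained by exchanging $w_0$ and $w_1$, so we always argue in this one. We see that $\cN$ is regular and that the special fiber $\dv(\pi)$ is reduced. It has two \emph{nodes} on $\Exc$, at the two isotropic lines of $\bar\Lambda_0$. At a node, $\Exc$ is crossed by the \emph{branch} $\{s=0\}=\Spf k[[t]]$.

If $\bV$ is anisotropic, the reduced locus of $\cN$ is the single curve $\Exc$. If $\bV$ is isotropic, two curves $\bP_{\Lambda_2}$ meet each $\Exc_{\Lambda_0}$. They must account for the two branches, so
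\begin{equation}\label{eq:fiber}
\dv(\pi)=\sum_{\Lambda_2}\bP_{\Lambda_2}+\sum_{\Lambda_0}\Exc_{\Lambda_0}\qquad(\epsilon=1).
\end{equation}

We compare Cartier divisors through their equations in the completed local rings $R_z$ of $\cN$ at $k$-points. These rings are factorial. We use repeatedly that two generators of a principal ideal in a local ring differ by a unit. Intersection numbers are additive in each divisor. If a divisor $\Gamma$ is the formal spectrum of a discrete valuation ring, then $\Gamma\cdot\cZ$ is the valuation of an equation of $\cZ$. If $\Gamma$ is a projective curve over $k$, then $\Gamma\cdot\cZ=\deg\Oo(\cZ)|_\Gamma$. In the latter case $\Gamma\cdot\dv(\pi)=0$, and so $\Exc\cdot\Exc=-2$.

\subsection{Deformation theory}
Let $R$ be a complete noetherian local $\Oo_{\breve F}$-algebra with residue field $k$, and let $J\subset R$ be an ideal with $J^3=0$. Since $q\ge3$ we have $J^q=0$, so the zero map is a nilpotent $\Oo_{F_0}$-divided power structure on $J$. Let $G,G'$ be strict formal $\Oo_{F_0}$-modules over $R$, with Hodge sequence $0\to\Fil G\to\bD(G)\to\Lie G\to0$ and likewise for $G'$. Grothendieck--Messing theory \cite[\S3]{ACZ} says the following. A homomorphism $\phi:G\to G'$ over $R/J$ induces a map $\bD(\phi):\bD(G)\to\bD(G')$ over $R$. The locus to which $\phi$ lifts is the zero locus of the resulting \emph{obstruction} $\Fil G\to\Lie G'$. The obstruction commutes with base change of $(R,J)$, and with composition by homomorphisms defined over $R$.

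The module $\bD(\cY)$ is free over $\Oo_F\otimes_{\Oo_{F_0}}R$ on a lift of $e$, which we choose over $\Oo_{\breve F}$, and $\Fil\cY=R\cdot(\Pi-\pi)e$. Suppose that an $R$-point of $\cN$ lies in $\cZ(x)$ modulo $J$. Then the ideal of $\cZ(x)$ in $R$ is generated by the coordinates of
\begin{equation}\label{eq:ob}
o(x)=(\Pi-\pi)[x]\in\Lie X,\qquad [x]=\text{the image of $\bD(x)e$ in $\Lie X$}.
\end{equation}

\section{Special divisors and the special fiber}\label{sec:fiber}

\subsection{Primitive vectors}
In this subsection $\bV$ is arbitrary.

\begin{lemma}\label{lem:exc}
Let $x\in\Lambda_0\setminus\pi\Lambda_0$. On the completion of $\cN$ along $\Exc=\Exc_{\Lambda_0}$ we have $\cZ(x)=\Exc+\cZ'(x)$, where $\cZ'(x)$ meets $\Exc$ transversally at the single point $\cF=k\bar x$. In particular $\cZ'(x)$ is the formal spectrum of a discrete valuation ring. If $h(x,x)$ is a unit, then $\cZ'(x)$ misses the nodes and is isomorphic to $\Spf\Oo_{\breve F}$.
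\end{lemma}

\begin{proof}
Let $f$ be an equation of $\cZ(x)$ at $z\in\Exc$. By \eqref{eq:support}, $t$ divides $f$. Apply \eqref{eq:ob} to $R_z/(f^2)$ with $J=(f)$, and write $[x]=a_0w_0+a_1w_1$ with $a_i\in R_z$. By \eqref{eq:Pi}, $f=ut(a_1-sa_0)+gf^2$ for some $g$ and some unit $u$. As $1-gf$ is a unit, $t(a_1-sa_0)$ is an equation of $\cZ(x)$. On $\Exc$ both $X$ and the homomorphism $x$ are constant, so $a_0,a_1$ reduce modulo $t$ to the coordinates of $\bar x\in\bar\Lambda_0$. Thus $a_1-sa_0$ cuts out the reduced point $k\bar x$ on $\Exc$, and $t$ is a uniformizer on $\cZ'(x)$. If $h(x,x)$ is a unit, this point is not a node, so $\pi=st$ is also a uniformizer.
\end{proof}

\begin{lemma}\label{lem:smooth}
If $z$ is not superspecial and $x$ is primitive at $z$, then $\pi$ is an equation of $\cZ(x)$ at $z$.
\end{lemma}

\begin{proof}
Let $f$ be an equation and $A=R_z/(f)$. Since $\pi$ is irreducible in $R_z$, it suffices to show that $\pi=0$ in $A$. Over $A$ we have the homomorphism $x:\cY\to X$ and its adjoint $x^*:X\to\cY$.

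Both are nonzero on Lie algebras at $z$. Indeed, $x\in\mathbf V\bM_z$ would give $x=\tau x\in\pi\bM_z$. If $\Lie x^*$ vanished at $z$, then $x^*$ would be divisible by $\pi$ at $z$, because $\mathbf V$ and $\Pi$ have the same image on the module of $\bY$. Its adjoint $x$ would then be divisible by $\pi$ too.

As $\Pi$ is nilpotent and nonzero on $\Lie X_z$, the $A$-module $\Lie X$ has a basis $w,\Pi w$. The kernel of $\Pi-\pi$ is generated by $\Pi w+\pi w$. Trivialize $\Lie\cY$. Then $\Lie x$ sends $1$ to $c(\Pi w+\pi w)$, and $\Lie x^*$ sends $w,\Pi w$ to $c',\pi c'$. By the previous paragraph $c$ and $c'$ are units. Hence $x^*x$ acts on $\Lie\cY$ by $2cc'\pi$. But $x^*x$ lies in $\Oo_{F_0}$, and being a nonunit it is divisible by $\pi^2$. So $\pi\in\pi^2A$, which forces $\pi=0$ in $A$.
\end{proof}

\subsection{The branches in the anisotropic case}

\begin{proposition}\label{prop:frob}
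Let $\bV$ be anisotropic and $x\in\Lambda_0\setminus\pi\Lambda_0$. For $i\ge0$, an equation of $\cZ(\pi^ix)$ has order $1+q+\dots+q^i$ on each of the two branches.
\end{proposition}

\begin{proof}
Let $z$ be the node and $A_n=k[t]/(t^n)$. On the branch $\pi=0$, the group $\cY$ is constant, and \eqref{eq:Pi} reads $\Pi w_0=0$, $\Pi w_1=tw_0$. Multiplication by $\pi_0$ on $X$ is the $q$-Frobenius followed by the Verschiebung $\Ver:X^{(q)}\to X$.\footnote{If $\pi_0$ is the $p^j$-Frobenius followed by $g$, with $p^j<q$, then $\Lie g=0$, so $g$ factors through one more Frobenius. For $j=0$ this is strictness. For $j>0$ it holds because $\mathbb F_q$ acts on $\Lie X^{(p^j)}$ and $\Lie X$ through different embeddings.} Over $k$, the map $\Ver$ induces $\mathbf F=\Pi\tau$ on Dieudonn\'e modules. In particular $\Ver_\bY$ is an isomorphism $\bY^{(q)}\cong\bY$ followed by $\Pi$.

We first claim that
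\begin{equation}\label{eq:hasse}
\Lie(\Ver)\,w_0^{(q)}\equiv c\,t\,w_0\pmod{t^2}\qquad\text{with }c\in k^\times.
\end{equation}
Over $A_2$ the crystal identifies $\bD(X)$ with $\bM_z\otimes_{\Oo_{\breve F_0}}A_2$, and similarly for $X^{(q)}$, in such a way that $\Pi$ and $\Ver$ are constant. So for $m\in\bM_z$, the map $\Lie(\Ver)$ sends the class of $m^{(q)}$ to $\Pi$ applied to the class of $\tau m$. Now $\Pi$ is divisible by $t$ on $\Lie X$, hence so is $\Lie(\Ver)$. Over $A_2$ both maps therefore depend only on their arguments modulo $t$. Since $\Lambda_0/\pi\Lambda_0$ is anisotropic, $\tau$ exchanges the isotropic lines $kw_0$ and $kw_1$ of $\bar\Lambda_0$. Thus $\Lie(\Ver)\,w_0^{(q)}=c\,\Pi w_1$ over $A_2$, which is \eqref{eq:hasse}.

The case $i=0$ of the proposition follows from Lemma \ref{lem:exc}. It remains to show that if $\cZ(y)$ has order $n\ge1$ on the branch, then $\cZ(\pi y)$ has order $qn+1$. Over $A_{n+1}$, the vector $o(y)$ lies in $\Pi\Lie X$, so it is a unit multiple of $t^nw_0$. Base change along the $q$-th power map $A_{n+1}\to A_{qn+2}$, which carries $(t^n)$ into the square-zero ideal $(t^{qn})$. We get a homomorphism $y^{(q)}:\bY^{(q)}\to X^{(q)}$ over $A_{qn}$, whose obstruction over $A_{qn+2}$ has image generated by $t^{qn}w_0^{(q)}$. The composite $\Ver\circ y^{(q)}$ lifts $y\circ\Ver_\bY$, which is $\pi y$ up to an isomorphism of the source. By \eqref{eq:hasse}, its obstruction has image generated by $t^{qn+1}w_0$. So the ideal of $\cZ(\pi y)$ in $A_{qn+2}$ is $(t^{qn+1})$.
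\end{proof}

\section{Decomposition of special divisors}\label{sec:dec}

\begin{lemma}\label{lem:key}
Let $z\in\cZ(x)$, and let $f\in R_z$ be an equation of $\cZ(x)$. Then $\cZ(\pi x)$ has an equation $f\cdot(\pi+gf^2)$ with $g\in R_z$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:ob} to $R_z/(f^3)$ with $J=(f)$. Since $[\pi x]=\Pi[x]$ and $\Pi^2=\pi^2$, we have $o(\pi x)=-\pi\,o(x)$. So the ideal of $\cZ(\pi x)$ in $R_z/(f^3)$ is $(\pi f)$. After multiplication by a unit, an equation of $\cZ(\pi x)$ is then congruent to $\pi f$ modulo $f^3$.
\end{proof}

\subsection{The isotropic case}

\begin{lemma}\label{lem:step}
If $\bV$ is isotropic, then $\cZ(\pi x)=\cZ(x)+\dv(\pi)$ at every point $z\in\cZ(x)$.
\end{lemma}

\begin{proof}
Keep the notation of Lemma \ref{lem:key}. By \eqref{eq:fiber}, a prime factor $\varpi$ of $\pi$ in $R_z$ is an equation of the curve of some $\Lambda$. By \eqref{eq:support} we have $x\in\Lambda$, hence $\pi x\in\Lambda^\sharp$, and so this curve lies in $\cZ(\pi x)$. Thus $\varpi$ divides $f(\pi+gf^2)$, and therefore divides $gf$. As $\pi$ is squarefree, $\pi$ divides $gf$. Since $f$ is a nonunit, $\pi+gf^2$ is $\pi$ times a unit.
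\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
A vector $x\in\Lambda_2$ lies in some $\Lambda_0\subset\Lambda_2$, and then $\Exc_{\Lambda_0}\subset\cZ(x)$ meets $\bP_{\Lambda_2}$. Together with \eqref{eq:support}, this proves the first assertion. By \eqref{eq:support} again, every curve with positive coefficient in the asserted formula lies in $\cZ(x)$. So we need only compare the two sides at points $z\in\cZ(x)$. Write $x=\pi^nx_0$ with $x_0$ primitive at $z$. By Lemma \ref{lem:step},
\begin{equation}\label{eq:local}
\cZ(x)=n\dv(\pi)+\cZ(x_0)\qquad\text{at }z.
\end{equation}

Suppose that $z\in\bP_{\Lambda_2}$ is not superspecial. The line $\bM_z/\pi\breve\Lambda_2$ is not rational, so $\bM_z\cap\bV=\pi\Lambda_2$ and $n(x,\Lambda_2)=n+1$. By Lemma \ref{lem:smooth}, $\cZ(x)=(n+1)\bP_{\Lambda_2}$ at $z$, as required.

Suppose that $z\in\Exc_{\Lambda_0}$. Then $n=n(x,\Lambda_0)$ and $\cZ(x_0)=\Exc_{\Lambda_0}+\cZ'(x_0)$. For the two lattices $\Lambda_2\supset\Lambda_0$, the number $n(x,\Lambda_2)$ is $n+1$ if $x_0\in\pi\Lambda_2$, and $n$ otherwise. If $h(x_0,x_0)$ is a nonunit, then $x_0\in\pi\Lambda_2$ for exactly one of them. Its curve lies in $\cZ(x_0)$, so the integral divisor $\cZ'(x_0)$ is the branch of that curve. If $h(x_0,x_0)$ is a unit, then $x_0\in\pi\Lambda_2$ for neither, and $\cZ'(x_0)\cong\Spf\Oo_{\breve F}$. In both cases \eqref{eq:local} gives the asserted multiplicities.

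The last case supplies $\cZ^h(x)$. It requires $0\ne h(x,x)\in\Oo_{F_0}$ and $2n=\ord h(x,x)$, and it then occurs for exactly one $\Lambda_0$. Indeed, a unimodular lattice containing $x_0$ is the sum of $\Oo_Fx_0$ and the unique unimodular lattice in $x_0^\perp$.
\end{proof}

\subsection{The anisotropic case}
Let $\bV$ be anisotropic and $x\in\Lambda_0\setminus\pi\Lambda_0$. Put
\[
\cD_0(x)=\cZ(x)=\Exc+\cZ'(x),\qquad\cD_i(x)=\cZ(\pi^ix)-\cZ(\pi^{i-1}x)\quad(i\ge1).
\]

\begin{proposition}\label{prop:aniso}
Let $i\ge1$. Away from the nodes, $\cD_i(x)=\Exc$. At each node, $\cD_i(x)$ has an equation $\pi-ut^{q^i}$ with $u$ a unit. Thus $\cD_i(x)$ is the sum of $\Exc$ and one divisor $\Gamma=\{s=ut^{q^i-1}\}$ for each node. The ring of $\Gamma$ is a discrete valuation ring with uniformizer $t$.
\end{proposition}

\begin{proof}
An equation $f$ of $\cZ(\pi^{i-1}x)$ is divisible by $t$. By Lemma \ref{lem:key}, $\cD_i(x)$ has an equation $\pi+gt^2=t(s+gt)$. Away from the nodes, $s+gt$ is a unit. At a node, the equation restricts to $gt^2$ on the branch, where it has order $q^i$ by Proposition \ref{prop:frob}. So $g=g's-ut^{q^i-2}$ with $u$ a unit, and the equation is $\pi(1+g't)-ut^{q^i}$. Now divide by $1+g't$.
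\end{proof}

\section{Intersection of special divisors}\label{sec:int}

In this section we prove Theorem \ref{main1} together with the following.

\begin{theorem}\label{thm:count}
For every lattice $M\subset\bV$ of rank $2$, $\Int(M)=\Sigma(M)$.
\end{theorem}

If $M$ is not integral, it lies in no $\bM_z$, so $\Int(M)=0=\Sigma(M)$. Assume for the rest of the section that $M$ is integral. Among the lattices $M'\supset M$, let $A$ be the number of integral ones, $B$ the number with $h(M',M')\subset\pi\Oo_F$, and $N_0$ the number of unimodular ones. Then
\begin{equation}\label{eq:ABN}
\Sigma(M)=A-\epsilon qB-N_0.
\end{equation}

\subsection{The isotropic case}
The next lemma also appears in \cite[\S5]{HSY}.

\begin{lemma}\label{lem:deg}
Let $\bV$ be isotropic and $y\ne0$. Then $\Exc_{\Lambda_0}\cdot\cZ(y)=-1$ if $y\in\Lambda_0$, and $\bP_{\Lambda_2}\cdot\cZ(y)=1$ if $y\in\Lambda_2$.
\end{lemma}

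\begin{proof}
The first number is $-2+1$, by \eqref{eq:local} and Lemma \ref{lem:exc}. For the second, put $n=n(y,\Lambda_2)$. Exactly one $\Lambda_0\subset\Lambda_2$ has $n(y,\Lambda_0)=n$, and the others have $n(y,\Lambda_0)=n-1$. By Theorem \ref{main2}, $\cZ(y)-n\dv(\pi)$ is equal to this one $\Exc_{\Lambda_0}$ near $\bP_{\Lambda_2}$.
\end{proof}

\begin{lemma}\label{lem:children}
Let $N=\langle x,y\rangle$ be a lattice of rank $2$ with $h(x,x)=0$. Consider the $q$ lattices $N[d]=\langle x,\pi^{-1}(y+dx)\rangle$, $d\in\Oo_F/\pi$.
\begin{enumerate}
\item If $h(N,N)\subset\pi\Oo_F$, all of them are integral. Otherwise none is.
\item If $N$ is unimodular, exactly one is a vertex lattice of type $2$. Otherwise none is.
\end{enumerate}
\end{lemma}

\begin{proof}
The Gram matrix of $N[d]$ has off-diagonal entry $-\pi^{-1}h(x,y)$, and diagonal entries $0$ and $\eta=-\pi_0^{-1}\big(h(y,y)+\tr(d\,h(x,y))\big)$, where $\tr=\tr_{F/F_0}$. So $N[d]$ is integral exactly when $\pi\mid h(x,y)$ and $\pi_0\mid h(y,y)$. It is of type $2$ exactly when $h(x,y)$ is a unit and $\eta\in\Oo_{F_0}$. If $h(x,y)$ is a unit, the last condition has one solution $d$ modulo $\pi$ when $h(y,y)$ is integral, and none otherwise.
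\end{proof}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{thm:count} for $\epsilon=1$]
Intersecting $M$ with an isotropic line, we find a basis $x,y$ of $M$ with $h(x,x)=0$. Put $v=\ord h(x,y)=\frac12\ord\det T$. The lattices containing $M$ are, without repetition,
\[
M_{i,j,c}=\langle\pi^{-i}x,\ \pi^{-j}(y+c\pi^{-i}x)\rangle,\qquad i,j\ge0,\quad c\in\Oo_F/\pi^j.
\]
As $N$ runs through these lattices with these bases, the $N[d]$ run once through those with $j\ge1$. Moreover $N$ and $N[d]$ have the same value of $i=n(x,N)$.

Since $\cZ^h(x)$ is empty, Theorem \ref{main2} and Lemma \ref{lem:deg} give the finite sum
\[
\Int(M)=\sum_{\Lambda_2\supset M}n(x,\Lambda_2)-\sum_{\Lambda_0\supset M}n(x,\Lambda_0)-N_0.
\]
By Lemma \ref{lem:children}(2), the second sum cancels the terms of the first with $j\ge1$. The only type $2$ lattice with $j=0$ is $M_{v+1,0,0}$. Hence
\begin{equation}\label{eq:iso}
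\Int(M)=v+1-N_0.
\end{equation}
By Lemma \ref{lem:children}(1), there are $qB$ integral lattices with $j\ge1$. There are $v+1$ with $j=0$. So $A-qB=v+1$, and \eqref{eq:ABN} gives $\Int(M)=\Sigma(M)$.

For Theorem \ref{main1} we evaluate $N_0$. The lattice $M_{i,j,c}$ is unimodular exactly when
\[
i+j=v\quad\text{and}\quad h(y,y)+\tr\big(c\,\pi^{-i}h(x,y)\big)\equiv0\pmod{\pi_0^j}.
\]
Here $\ord\pi^{-i}h(x,y)=j$. So the trace term maps $\Oo_F/\pi^j$ onto $\pi_0^{\lceil j/2\rceil}\Oo_{F_0}/\pi_0^j\Oo_{F_0}$, with fibers of size $q^{\lceil j/2\rceil}$. The congruence is solvable exactly when $j\le\ord h(y,y)$. Thus $N_0=\sum_{j=0}^{\mu}q^{\lceil j/2\rceil}$, where $\mu$ is the least valuation of an entry of $T$. Now substitute in \eqref{eq:iso}, with $(v,\mu)=(a+b,2a)$ in case (1) and $(v,\mu)=(n,n)$ in case (2).
\end{proof}

\subsection{The anisotropic case}
Let $\bV$ be anisotropic, and let $E/F_0$ be the unramified quadratic extension. We may identify $\Lambda_0$ with $\Oo_E\otimes_{\Oo_{F_0}}\Oo_F$, so that $h$ extends the norm form of $E$. Let $\gamma\in U(\bV)$ be multiplication by a root of unity $\xi\in E$ of order $q+1$. Its eigenvalues on $\bar\Lambda_0$ are $\xi^{\pm1}$. Since $\xi^2\ne1$ in $k$, its eigenlines are the two isotropic lines. These are not rational, so $x,\gamma x$ is a basis of $\Lambda_0$ for every $x\in\Lambda_0\setminus\pi\Lambda_0$.

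\begin{lemma}\label{lem:DD}
For $x\in\Lambda_0\setminus\pi\Lambda_0$ and $y=\gamma x$,
\[
\cD_i(x)\cdot\cD_j(y)=\begin{cases}0&\text{if }i=j=0,\\1&\text{if exactly one of $i,j$ is }0,\\2q^{\min(i,j)}&\text{if }i,j\ge1.\end{cases}
\]
\end{lemma}

\begin{proof}
Exchanging $(x,\gamma)$ with $(y,\gamma^{-1})$, we may assume $i\le j$. The divisors $\cZ'(x)$ and $\cZ'(y)$ are disjoint, so the first number is $-2+1+1$. Let $j\ge1$. By Proposition \ref{prop:aniso}, $\Exc\cdot\cD_j(y)=-2+2=0$ and $\cZ'(x)\cdot\cD_j(y)=\cZ'(x)\cdot\Exc=1$. This gives the second number.

For the third, we show that each of the two components $\Gamma$ of $\cD_i(x)-\Exc$ has $\Gamma\cdot\cD_j(y)=q^i$. Let $\pi-ut^{q^i}$ and $\pi-u't^{q^j}$ be the equations of $\cD_i(x)$ and $\cD_j(y)$ at the node $z\in\Gamma$. On $\Gamma$ the second one becomes $ut^{q^i}-u't^{q^j}$. This has valuation $q^i$ if $i<j$, and also if $i=j$ and $u(z)\ne u'(z)$.

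So let $i=j$. The automorphism $\gamma$ of $\cN$ fixes $z$ and preserves $\Exc$, so $\gamma^*t=\theta t$ for a unit $\theta$. As $st=\pi$, we have $\gamma^*s=\theta^{-1}s$. On $\Exc=\bP(\bar\Lambda_0)$, $\gamma$ multiplies the coordinate $s$ by $\xi^{\pm2}$. Hence $\theta(z)\ne1$. Since $\cD_i(x)=\gamma^*\cD_i(y)$, we may take $u=\theta^{q^i}\gamma^*u'$. Then $u(z)/u'(z)=\theta(z)^{q^i}$, and this is not $1$ because $k$ has characteristic $p$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{thm:count} for $\epsilon=-1$]
We have $M\subset\Lambda_0$. By the theory of elementary divisors, $M=\Oo_F\pi^ax+\pi^b\Lambda_0$ with $x\in\Lambda_0\setminus\pi\Lambda_0$ and $0\le a\le b$. Completing $x$ to an orthogonal basis of $\Lambda_0$ shows that $a,b$ are the exponents in Theorem \ref{main1}. We compute with the basis $\pi^ax,\pi^b\gamma x$ of $M$. Lemma \ref{lem:DD} gives
\begin{equation}\label{eq:aniso}
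\Int(M)=\sum_{i=0}^a\sum_{j=0}^b\cD_i(x)\cdot\cD_j(\gamma x)=a+b+2\sum_{i=1}^a\sum_{j=1}^bq^{\min(i,j)}.
\end{equation}
For $1\le l\le a$, there are $a+b+1-2l$ pairs with $\min(i,j)=l$. This proves Theorem \ref{main1}.

The integral lattices containing $M$ are those between $M$ and $\Lambda_0$. They are the lattices $\langle\pi^ix,\ \pi^{b-j}\gamma x+cx\rangle$ with $0\le i\le a$, $0\le j\le b$, and $c\in\Oo_F/\pi^i$ killed by $\pi^j$. So $A=\sum_{i=0}^a\sum_{j=0}^bq^{\min(i,j)}$. The number $B$ counts the lattices between $M$ and $\pi\Lambda_0$. It is the same sum for $(a-1,b-1)$, so $qB$ is the double sum on the right of \eqref{eq:aniso}, and $A=1+a+b+qB$. As $N_0=1$, \eqref{eq:ABN} gives $\Sigma(M)=a+b+2qB=\Int(M)$.
\end{proof}

\section{Local densities and the Kudla--Rapoport formula}\label{sec:den}

Let $K=K_0\oplus\cH^r$ have rank $\kappa$, where $K_0$ is $L$ or $0$, and put $X=q^{-2r}$. Let $M$ be any lattice of rank $2$. We identify $K^2$ with $\Hom(M,K)$, and view $T(\phi)$ as the pullback of the form of $K$ to $M\otimes F$. Then $\Herm_2(\Oo_F)^\vee$ becomes the group $\cS(M)$ of Hermitian forms with values in $\pi^{-1}\Oo_F$ on $M$.

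Call $\phi$ \emph{primitive} if its reduction $\bar\phi:M/\pi M\to K/\pi K$ is injective. In that case put $U=\bar\phi^{-1}(K_0/\pi K_0)$. Let $\cS_U\subset\cS(M)$ consist of the integral forms whose reduction modulo $\pi$ vanishes on $U\times U$. Its index is $q$, $q^2$ or $q^4$ according as $\dim U$ is $0$, $1$ or $2$.

\begin{lemma}\label{lem:hensel}
Let $\phi$ be primitive, and assume $\dim U\le1$ or $r=0$. Then $\psi\mapsto T(\psi)$ carries the uniform probability measure on $\phi+\pi\Hom(M,K)$ to the uniform probability measure on $T(\phi)+\cS_U$.
\end{lemma}

\begin{proof}
Choose a basis $e_1,e_2$ of $M$ whose first $\dim U$ members span $U$ modulo $\pi$. Put $\delta_i=0$ for these members and $\delta_i=1$ for the others. Let $\cS_n$ be the group of Hermitian matrices with $(i,j)$ entry in $\pi^{n-\max(\delta_i,\delta_j)}\Oo_F$. Then $\cS_1=\cS_U$.

Let $x=(x_1,x_2)\in K^2$ be any point of the coset. The linear forms $\pi^{\delta_j}(\,\cdot\,,x_j)$ are integral on $K$, and they are independent modulo $\pi$. Indeed, modulo $\pi$, those with $\delta_j=0$ are independent on $K_0$, while those with $\delta_j=1$ vanish on $K_0$ and are independent on $\cH^r$. Since $p$ is odd, it follows that $y\mapsto\big((y_i,x_j)+(x_i,y_j)\big)$ maps $\pi^nK^2$ onto $\cS_n$.

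For $y\in\pi^nK^2$ with $n\ge1$, the entries of $T(y)$ lie in $\pi^{2n-1}\Oo_F$. Those with $\delta_i=\delta_j=0$ lie in $\pi^{2n}\Oo_F$, because then $i=j$ or $r=0$. So $T(y)\in\cS_{n+1}$. Therefore $y\mapsto T(x+y)-T(x)$ induces a surjective homomorphism $\pi^nK^2/\pi^{n+1}K^2\to\cS_n/\cS_{n+1}$. By induction on $n$, all fibers of $(\phi+\pi K^2)/\pi^nK^2\to(T(\phi)+\cS_1)/\cS_n$ have the same size.
\end{proof}

\begin{proposition}\label{prop:den}
Let $M\subset\bV$ have Gram matrix $T$, and let $N_2$ be the number of type $2$ vertex lattices containing $M$. Then $\alpha(L,T)=0$, and
\begin{gather*}
\alpha'(L,T)=(q+\epsilon)\Sigma(M)+N_2,\\
\alpha(\cH,T)=(1-q^{-2})N_2,\qquad\alpha(L,S)=2(q+\epsilon).
\end{gather*}
\end{proposition}

\begin{proof}
By definition, $\alpha(K,T)$ is the density at $h$ of the image of the Haar measure of $\Hom(M,K)$ under $\phi\mapsto T(\phi)$, where $\Hom(M,K)$ and $\cS(M)$ have volume $1$. If $T(\phi)$ is close to $h$, then $\det T(\phi)/\det T$ is the square of a unit. So $\phi$ is injective, and it is primitive on exactly one lattice $M'\supset M$, namely the preimage of $K$ in $\bV$. The length $\ell$ of $M'/M$ is bounded in terms of $\det T$. The subgroups $\Hom(M',K)\subset\Hom(M,K)$ and $\cS(M')\subset\cS(M)$ have indices $q^{\kappa\ell}$ and $q^{2\ell}$. Hence
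\begin{equation}\label{eq:prim}
\alpha(K,T)=\sum_{M'\supset M}q^{(2-\kappa)\ell}\beta(K,M'),
\end{equation}
where $\beta(K,M')$ is the corresponding density of primitive maps $M'\to K$.

The case $\dim U=2$ does not occur for $T(\phi)$ close to $h$. It would force $K_0=L$ and make $T(\phi)$, on $M'$, congruent modulo $\pi$ to a Gram matrix of $L$, whereas $\det L/\det T$ is not a norm. So Lemma \ref{lem:hensel} gives
\begin{equation}\label{eq:beta}
\beta(K,M')=q^{-2\kappa}\sum_{\bar\phi}[\cS(M'):\cS_U],
\end{equation}
summed over the injective $\bar\phi:M'/\pi M'\to K/\pi K$ whose lifts satisfy $T(\phi)-h\in\cS_U$. The sum is empty unless $h\in\cS(M')$, that is, unless $M'$ is integral or a vertex lattice of type $2$. Assume this, and let $e_1,e_2$ be a basis of $M'$.

\emph{Terms with $U=0$.} The component of $\bar\phi$ in $K_0/\pi K_0$ is arbitrary. The other component is a pair of independent vectors in $\cH^r/\pi\cH^r$, a symplectic space under $\pi(\,,\,)$. Their pairing must be $\pi h(e_1,e_2)$ modulo $\pi$. There are $(q^{2r}-1)q^{2r-1}$ such pairs if this value is nonzero, and $(q^{2r}-1)(q^{2r-1}-q)$ if it is zero. Each pair has weight $q^{1-4r}$. So these terms contribute $1-X$ if $M'$ is of type $2$, and $(1-X)(1-q^2X)$ if $M'$ is integral. For $K=\cH$ there are no other terms, and \eqref{eq:prim} gives the value of $\alpha(\cH,T)$.

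\emph{Terms with $\dim U=1$.} Here $K_0=L$. Choose $e_1$ to span $U$. The form $T(\phi)$ is integral, so $M'$ must be integral. The vector $\bar\phi(e_1)$ is a nonzero vector of $L/\pi L$ of norm $h(e_1,e_1)$ modulo $\pi$. The quadratic plane $L/\pi L$ is anisotropic if $\epsilon=1$ and split if $\epsilon=-1$. So there are $(1-\epsilon)(q+\epsilon)$ choices if the line $U$ is isotropic, and $q+\epsilon$ choices if it is not. There are $q^2(q^{2r}-1)$ choices for $\bar\phi(e_2)$, and each $\bar\phi$ has weight $q^{-2-4r}$. Let $I$ be the number of isotropic lines in $M'/\pi M'$. Summing over the $q+1$ lines $U$, these terms contribute $X(1-X)(q+\epsilon)(q+1-\epsilon I)$.

For $K=L\oplus\cH^r$ the factor $q^{(2-\kappa)\ell}$ is $X^\ell$. So $\alpha(L,T,X)$ is $1-X$ times
\[
\sum_{\substack{M'\supset M\\\text{type }2}}X^\ell+\sum_{\substack{M'\supset M\\\text{integral}}}X^\ell\Big(1-q^2X+(q+\epsilon)(q+1-\epsilon I)X\Big).
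\]
Thus $\alpha(L,T)=0$, and $\alpha'(L,T)$ is the value of this expression at $X=1$. As $1-q^2=(q+\epsilon)(\epsilon-q)$, an integral $M'$ contributes $(q+\epsilon)(1+\epsilon-\epsilon I)$. Now $I$ is $1+\epsilon$, $1$ or $q+1$ according as $h$ has rank $2$, $1$ or $0$ on $M'/\pi M'$. In each case $1+\epsilon-\epsilon I=m(M')$. This gives the value of $\alpha'(L,T)$.

Finally, if $\phi:L\to L$ has $T(\phi)$ close to $S$, then $\phi$ is primitive with $\dim U=2$. By Lemma \ref{lem:hensel} with $r=0$, each isometry $\bar\phi$ of $L/\pi L$ contributes $q^{-4}\cdot q^4=1$ to $\alpha(L,S)$. The orthogonal group of this plane has order $2(q+\epsilon)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
By Proposition \ref{prop:den}, $\alpha(L,T)=0$ and
\[
\frac{2}{\alpha(L,S)}\Big(\alpha'(L,T)-\frac{q^2}{q^2-1}\alpha(\cH,T)\Big)=\frac{(q+\epsilon)\Sigma(M)+N_2-N_2}{q+\epsilon}=\Sigma(M).
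\]
This is $\Int(M)$ by Theorem \ref{thm:count}.
\end{proof}

\begin{thebibliography}{HLSY23}

\bibitem[ACZ16]{ACZ}
T.~Ahsendorf, C.~Cheng, and T.~Zink.
$\mathcal O$-displays and $\pi$-divisible formal $\mathcal O$-modules.
{\em J. Algebra}, 457:129--193, 2016.

\bibitem[CY20]{CY}
S.~Cho and T.~Yamauchi.
A reformulation of the Siegel series and intersection numbers.
{\em Math. Ann.}, 377:1757--1826, 2020.

\bibitem[Gro86]{G}
B.~Gross.
On canonical and quasi-canonical liftings.
{\em Invent. Math.}, 84:321--326, 1986.

\bibitem[HLSY23]{HLSY}
Q.~He, C.~Li, Y.~Shi, and T.~Yang.
A proof of the Kudla--Rapoport conjecture for Kr\"amer models.
{\em Invent. Math.}, 234, 2023. arXiv:2208.07988.

\bibitem[HSY20]{HSY}
Q.~He, Y.~Shi, and T.~Yang.
The Kudla--Rapoport conjecture at a ramified prime for $U(1,1)$.
arXiv:2011.01356, 2020.

\bibitem[HSY23]{HSY3}
Q.~He, Y.~Shi, and T.~Yang.
Kudla--Rapoport conjecture for Kr\"amer models.
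{\em Compos. Math.}, 159, 2023. arXiv:2208.07992.

\bibitem[How19]{Ho}
B.~Howard.
Linear invariance of intersections on unitary Rapoport--Zink spaces.
{\em Forum Math.}, 31:1265--1281, 2019.

\bibitem[Jac62]{J}
R.~Jacobowitz.
Hermitian forms over local fields.
{\em Amer. J. Math.}, 84:441--465, 1962.

\bibitem[Kea88]{Kea}
K.~Keating.
Lifting endomorphisms of formal $A$-modules.
{\em Compos. Math.}, 67:211--239, 1988.

\bibitem[Kit93]{Kit}
Y.~Kitaoka.
{\em Arithmetic of quadratic forms}.
Cambridge Tracts in Mathematics 106, 1993.

\bibitem[Kr\"a03]{Kr}
N.~Kr\"amer.
Local models for ramified unitary groups.
{\em Abh. Math. Sem. Univ. Hamburg}, 73:67--80, 2003.

\bibitem[Kud97]{Kud}
S.~Kudla.
Central derivatives of Eisenstein series and height pairings.
{\em Ann. of Math.}, 146:545--646, 1997.

\bibitem[KR00]{KR0}
S.~Kudla and M.~Rapoport.
Height pairings on Shimura curves and $p$-adic uniformization.
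{\em Invent. Math.}, 142:153--223, 2000.

\bibitem[KR11]{KR1}
S.~Kudla and M.~Rapoport.
Special cycles on unitary Shimura varieties I. Unramified local theory.
{\em Invent. Math.}, 184:629--682, 2011.

\bibitem[KR14]{KR3}
S.~Kudla and M.~Rapoport.
An alternative description of the Drinfeld $p$-adic half-plane.
{\em Ann. Inst. Fourier}, 64:1203--1228, 2014.

\bibitem[LZ22]{LZ}
C.~Li and W.~Zhang.
Kudla--Rapoport cycles and derivatives of local densities.
{\em J. Amer. Math. Soc.}, 35:705--797, 2022.

\bibitem[Pap00]{P}
G.~Pappas.
On the arithmetic moduli schemes of PEL Shimura varieties.
{\em J. Algebraic Geom.}, 9:577--605, 2000.

\bibitem[RTW14]{RTW}
M.~Rapoport, U.~Terstiege, and S.~Wilson.
The supersingular locus of the Shimura variety for $\mathrm{GU}(1,n-1)$ over a ramified prime.
{\em Math. Z.}, 276:1165--1188, 2014.

\bibitem[RZ96]{RZ}
M.~Rapoport and T.~Zink.
{\em Period spaces for $p$-divisible groups}.
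Annals of Mathematics Studies 141, 1996.

\bibitem[Shi20]{Shi}
Y.~Shi.
Special cycles on unitary Shimura curves at ramified primes.
arXiv:2004.07158, 2020.

\bibitem[Ter13]{Ter}
U.~Terstiege.
Intersections of special cycles on the Shimura variety for $\mathrm{GU}(1,2)$.
{\em J. Reine Angew. Math.}, 684:113--164, 2013.

\bibitem[Zhu23]{Zhu}
B.~Zhu.
The regularity of difference divisors.
arXiv:2307.05239, 2023.

\end{thebibliography}
\end{document}
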